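\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\oT}{\overline T}
\newcommand{\uS}{\underline S}

\title{Cohesive fatigue in 3D: derivation of Paris' law for planar cracks of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a planar cohesive crack in an unbounded elastic solid under cyclic tension, with the cumulated opening as memory variable. We prove that, when the cohesive zone is small and the number of cycles is large, the crack front converges to a geometric motion with normal velocity $f(K)$, where $K$ is the stress intensity factor. The function $f$ is determined by the cohesive law. It satisfies Paris' law $f(K)\sim CK^4$ for small $K$, and gives way to Griffith's criterion at the critical value of $K$. No regularity of the limit front is assumed. Under uniform tension the convergence holds through mergers and jumps, up to failure, and the rescaled fatigue life converges as well.
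\end{abstract}

\tableofcontents

\section{Introduction}

In Barenblatt's theory \cite{Bar} the lips of a crack attract each other with a force which decreases with their distance. Consider a crack in the plane $\R^d\times\{0\}$ of a homogeneous, isotropic, linearly elastic solid filling $\R^{d+1}$, loaded in the opening mode; $d=1$ is plane strain and $d=2$ is the three-dimensional case. Eliminating the bulk displacement, one obtains in suitable units the energy
\begin{equation}\label{energy}
\frac12\int_{\R^d}u\,\Lambda u\de x-\int_{\R^d}p\,u\de x+\int_{\R^d}g(u)\de x,\qquad \Lambda:=(-\Delta)^{1/2}.
\end{equation}
Here $u\ge0$ is the opening, $p$ is the traction on the plane in the uncracked body, and $g$ is concave and nondecreasing, with $g(0)=0$ and $g'(0)<\infty$. The same quadratic form arises from the scalar Dirichlet energy in every dimension.

An evolution based on \eqref{energy} needs a rule of irreversibility. One family of models remembers the maximal opening. Quasi-static evolutions of this type were constructed on a prescribed path in \cite{DMZ,CT}. Bonacini, Conti and Iurlano \cite{BCI} treated free crack positions in one dimension and derived the unloading law from a phase-field model, and Crismale and Friedrich \cite{CF} treated free paths for energies with an activation threshold. As pointed out in \cite{BCI}, such a memory does not produce fatigue, since repeating a load cycle causes no further damage. The alternative indicated there is the \emph{cumulated} opening, used by Jaubert and Marigo \cite{JM} and by Bourdin, Francfort and Marigo \cite{BFM}; see \cite{CLO} for an existence theory for a related model.

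The purpose of this second choice is to explain the basic empirical law of fatigue. According to Paris and Erdogan \cite{PE}, a crack advances in each cycle by an amount proportional to a power of the stress intensity factor $K$, even far below Griffith's threshold $K_c$. The program of \cite{JM} and \cite[Chapter~9]{BFM} is to obtain the laws of Paris and of Griffith from one cohesive model, as the internal length tends to zero. It was carried out in those works for the one-dimensional peeling of a film. For straight cracks in two-dimensional bodies and Dugdale's law, Abdelmoula, Marigo and Weller \cite{AMW1,AMW2} computed the steady regime by a two-scale method and found the exponent $4$. This exponent also appears in Weertman's dislocation model \cite{Wee}, and Paris-type behaviour is observed in cohesive simulations \cite{NROR}. The passage from Barenblatt to Griffith without fatigue is studied in \cite{Wil,MT,Gia}. To our knowledge, convergence to a fatigue law has not been proved for a cohesive crack in an elastic body of dimension two or three.

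\medskip
We prove this convergence for planar cracks of arbitrary shape and for every concave $g$ with a finite critical opening. In the model of \cite{JM,BFM} cohesive forces act only while the opening increases. If the load returns to zero after each peak, the crack closes, and each cycle adds its peak opening $u_i$ to the memory $\delta_i$. We consider a crack of size $1/\e$ under a stress of order $\sqrt\e$, and rescale lengths by $\e$ and openings by $\sqrt\e$. With $\vp:=g'$ and $\vp_\e(s):=\e^{-1/2}\vp(\e^{-1/2}s)$, the model is the recursion
\begin{equation}\label{recursion}
\delta_i=\delta_{i-1}+u_i,\qquad \min\bigl\{u_i,\ \Lambda u_i+\vp_\e(\delta_i)-p\bigr\}=0\quad\text{in }\R^d .
\end{equation}
On the time scale $t=\e i$, the front of the limit crack moves with a normal velocity $V$ given by
\begin{equation}\label{law}
K=\kappa(V).
\end{equation}
Here $K$ is the stress intensity factor of a traction-free crack, which depends on the whole shape of the crack. The function $\kappa$ depends only on $\vp$. It increases strictly from $0$ to $K_c$ on an interval $[0,c_*]$ and is constant afterwards. Thus \eqref{law} contains Griffith's criterion, and for $K<K_c$ it reads
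\[
V=f(K),\qquad f(K)=C_\vp K^4+o(K^4)\quad\text{as }K\to0 .
\]

Fronts may merge and jump, so \eqref{law} is understood in a viscosity sense. The two corresponding inequalities hold for any choice of solutions of \eqref{recursion} with bounded cracks (Theorem~\ref{thm:any}). Under a uniform load the energy is unbounded from below, so global minimality cannot be used to make a choice, and we select the least solution in each cycle. The cracks then converge as $\e\to0$, without passing to subsequences, and the number of cycles to failure is $t^*/\e+o(1/\e)$, where $t^*$ is the lifetime of the limit motion (Theorem~\ref{thm:main}). For nonuniform loads we obtain convergence for all amplitudes outside a countable set (Theorem~\ref{thm:general}).

The main difficulty is that the advance in one cycle has the size of the cohesive zone, and must be controlled over $1/\e$ cycles along a front of unknown regularity. Our argument is based on the order structure of \eqref{recursion}. We compare the solution with steadily advancing profiles placed along moving spheres. A strict gap between the stress intensity factors of the crack and of the profile acts on the cohesive zone through the tail of the kernel of $\Lambda$. It allows us to shift the profile by a fixed multiple of $\e$ (Lemma~\ref{lem:inner}), and this step can be repeated without accumulating errors. The use of half-relaxed limits and of local barriers for fronts follows \cite{BP,BS}. Testing with regular sets, and comparing by means of Ilmanen's interposition lemma \cite{Ilm}, are ideas used for Hele-Shaw flows in \cite{CR}. The profiles are compared by the sliding method \cite{BN}.

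The crack plane is prescribed throughout. Bounded specimens, partial unloading, and laws without a finite critical opening are not treated.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:setting} contains the assumptions and the construction of the evolution. In Section~\ref{sec:results} we define the fatigue law and state the main results. These are proved in Sections~\ref{sec:estimates}--\ref{sec:conv}. The properties of the fatigue law are established, independently of those sections, in Section~\ref{sec:proofs}.

\medskip\noindent\textbf{Notation.}
The dimension $d\ge1$ is arbitrary. We write $B(x,r)$ for open balls and $B_r:=B(0,r)$. The set of nonnegative continuous functions with compact support is $C_c^+$. The space of continuous functions with $|v(x)|\le C(1+|x|)^{1/2}$ is $\mathcal X$; for $v\in\mathcal X$, relations involving $\Lambda v$ hold in the sense of distributions. A \emph{regular set} is a bounded open set $D$ with $C^{1,1}$ boundary, not necessarily connected. For $\eta>0$ we put $D_\eta:=\{\dist(\cdot,D)<\eta\}$ and $D_{-\eta}:=\{\dist(\cdot,\R^d\setminus D)>\eta\}$.

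\section{Cohesive fatigue: assumptions and the evolution cycle by cycle}\label{sec:setting}

\subsection{The model}
A \emph{cohesive law} is a nonincreasing, left-continuous function $\vp:[0,\infty]\to[0,\infty)$, continuous at $0$, such that for some $s_\vp\in(0,\infty)$
\[
\vp>0\ \text{ in }[0,s_\vp),\qquad \vp=0\ \text{ in }(s_\vp,\infty].
\]
Examples are linear softening and Dugdale's law $\sigma_c\mathbf 1_{[0,s_\vp]}$. We fix a cohesive law $\vp$, with toughness $G_c:=\int_0^\infty\vp\de s$. The peak load $p:\R^d\to(0,\infty)$ is continuous, with $P:=\sup p<\infty$. The initial crack $A_0$ is a nonempty bounded open set, and each point of $\partial A_0$ lies on the boundary of a ball contained in $A_0$.

Given a Borel function $\delta:\R^d\to[0,\infty]$, an \emph{equilibrium with memory $\delta$} is a function $u\in C_c^+$ with
\begin{equation}\label{equil}
\Lambda u\ge p-\vp_\e(\delta+u)\ \text{ in }\R^d,\qquad \Lambda u= p-\vp_\e(\delta+u)\ \text{ in }\{u>0\}.
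\end{equation}
These are the first-order conditions for \eqref{energy} with $g(u)$ replaced by $g((\delta+u)/\sqrt\e)$. An \emph{evolution} starts from $\delta_0:=\infty$ in $A_0$ and $\delta_0:=0$ elsewhere. It proceeds by $\delta_i:=\delta_{i-1}+u_i$, where $u_i$ is an equilibrium with memory $\delta_{i-1}$. If in some cycle $N_\e$ there is no equilibrium, the body \emph{fails}, and we set $\delta_i\equiv\infty$ for $i\ge N_\e$. Otherwise $N_\e:=\infty$.

At cycle $i$, that is, at time $\e i$, a point is \emph{intact} if $\delta_i=0$, \emph{damaged} if $\delta_i>0$, and \emph{broken} if $\delta_i>\sqrt\e s_\vp$. Broken points carry no cohesive force. With $\inf\emptyset=\infty$, the times of first damage and of rupture are
\[
S_\e(x):=\e\inf\{i\ge0:\delta_i(x)>0\}\ \le\ T_\e(x):=\e\inf\{i\ge0:\delta_i(x)>\sqrt\e s_\vp\}.
\]

\subsection{Facts about the half-Laplacian}
On smooth functions, $\Lambda v(x)$ is a positive multiple of $\mathrm{p.v.}\int (v(x)-v(y))|x-y|^{-d-1}\de y$. On functions of one coordinate, $\Lambda$ acts as the one-dimensional operator. We use the following known facts.
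\begin{itemize}
\item[(H1)] If $v\in\mathcal X$, the set $\{v>0\}$ is bounded, and $\Lambda v\le0$ in it, then $v\le0$. (Otherwise, evaluate $\Lambda$ at a maximum point of a mollification of $v$.)
\item[(H2)] $\Lambda(a^2-|x|^2)_+^{1/2}=\gamma$ in $B_a$, where $\gamma>0$ depends only on $d$; one has $\gamma=1$ for $d=1$ and $\gamma=\pi/2$ for $d=2$ \cite{Get}.
\item[(H3)] Let $v\in\mathcal X$ and $B=B(x_0,\beta)$. For a suitable $C_d>0$, the function equal to $v$ outside $B$ and to
\[
H_Bv(x):=C_d\int_{\R^d\setminus B}\Bigl(\frac{\beta^2-|x-x_0|^2}{|y-x_0|^2-\beta^2}\Bigr)^{1/2}\frac{v(y)}{|x-y|^d}\de y
\]
in $B$ is continuous, and $\Lambda H_Bv=0$ in $B$ \cite{Buc}. By (H1), $\Lambda v\ge0$ in $B$ implies $v\ge H_Bv$.
\item[(H4)] If $D$ is regular and $h\in L^\infty(D)$, the $H^{1/2}$ solution of $\Lambda w=h$ in $D$, $w=0$ outside $D$, satisfies $\|w\|_{C^{0,1/2}(\R^d)}\le C(D)\|h\|_\infty$ \cite[Proposition~1.1]{RS}.
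\end{itemize}
The Kelvin transform of (H2) gives $\Lambda\bigl(|x|^{-d}(|x|^2-1)_+^{1/2}\bigr)=\gamma|x|^{-d-1}$ for $|x|>1$. We use this function as a barrier in (H1). If $u\in C_c^+$, $\{u>0\}\subset B(x_0,R)\setminus B(x_0,a)$ with $a\ge a_0>0$, and $\Lambda u\le P$ in $\{u>0\}$, we obtain
\begin{equation}\label{barrier}
u(x)\le C(d,P,R,a_0)\,(|x-x_0|-a)_+^{1/2}.
\end{equation}

\subsection{The least equilibrium}

\begin{lemma}\label{lem:obstacle}
There are $\e_0,C>0$, depending only on $d$, $P$ and $\vp(0)$, with the following property. Let $\e<\e_0$, $\{\delta>0\}\subset B_R$, and $h:=p-\vp_\e(\delta)$. Then there is a unique $u=:\mathcal L\delta\in C_c^+$ with $\Lambda u\ge h$ in $\R^d$ and $\Lambda u=h$ in $\{u>0\}$. It lies below every $v\in C_c^+$ with $\Lambda v\ge h$, and its support is within distance $C\sqrt\e R$ of $\{\delta>0\}$.
\end{lemma}

\begin{proof}
Let $u$ minimize $\int(\frac12u\Lambda u-h_+u+h_-u_+)\de x$ among $H^{1/2}$ functions vanishing outside $B_{2R}$. Truncation shows that $u\ge0$. One-sided variations give $h\le\Lambda u\le h_+$ in $B_{2R}$ and $\Lambda u=h$ in $\{u>0\}$. By (H4) $u$ is continuous, and $u\le 2PR/\gamma$ by (H1) and (H2).

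Let $\chi\ge0$ be smooth, with $\chi(0)=0$ and $\chi=1$ outside $B_1$. Assume that $\delta=0$ in $B(x_0,r)$, and put $b:=\|u\|_\infty\chi((\cdot-x_0)/r)$. In $\{u>b\}\subset B(x_0,r)$ we have
\[
\Lambda(u-b)\le P-\vp(0)/\sqrt\e+C'R/r\le0,
\]
provided $\e$ is small and $r=C\sqrt\e R$ with $C$ large. Hence $u(x_0)=0$, which is the bound on the support. For small $\e$ the support lies in $B_{3R/2}$, so that $\Lambda u\ge-C''\ge h$ outside $B_{7R/4}$. The comparison with $v$, and thus uniqueness, follow from (H1).
\end{proof}

From now on $\e<\e_0$. The map $\mathcal L$ is order preserving. Therefore the iterates
\begin{equation}\label{iter}
u^0:=0,\qquad u^{j+1}:=\mathcal L(\delta+u^j)
\end{equation}
increase, lie below every equilibrium with memory $\delta$, and satisfy
\begin{equation}\label{sub}
\Lambda u^j\le p-\vp_\e(\delta+u^j)\quad\text{in }\{u^j>0\}.
\end{equation}
If their supports are not equibounded, there is no equilibrium. If they are, the iterates converge uniformly by (H4). Since $\vp$ is left-continuous, the limit is an equilibrium, hence the least one. The \emph{minimal evolution} is obtained by choosing it in every cycle.

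\section{The limit of many cycles: the fatigue law and the main results}\label{sec:results}

\subsection{The fatigue law}
Consider a straight front, and let $r$ be the distance behind the leading edge of the cohesive zone. Let $\mathcal Q$ be the set of bounded nonincreasing functions $q:(0,\infty)\to[0,\infty)$ with bounded support, not identically zero. For $q\in\mathcal Q$ we set
\begin{equation}\label{profile}
k:=\frac2\pi\int_0^\infty\frac{q(a)}{\sqrt a}\de a,\qquad
U(r):=k\sqrt r-\frac1\pi\int_0^\infty\log\frac{\sqrt a+\sqrt r}{|\sqrt a-\sqrt r|}\,q(a)\de a\quad(r>0),
\end{equation}
and $U:=0$ in $(-\infty,0]$. This is the classical opening of a crack with cohesive traction $q$ and bounded stress. A \emph{steady state with advance $c\in(0,\infty]$} is a function $q\in\mathcal Q$ such that
\begin{equation}\label{steady}
q=\vp(W),\qquad W:=\Sigma_cU:=\sum_{j\ge0}U(\cdot-jc),
\end{equation}
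where $\Sigma_\infty U:=U$. For finite $c$ we have $W=W(\cdot-c)+U$, so one cycle translates the memory by $c$.

\begin{theorem}[The fatigue law]\label{thm:law}
For every $c\in(0,\infty]$ there is exactly one steady state. Its profile $U\in\mathcal X$ is strictly increasing in $[0,\infty)$ and satisfies
\begin{equation}\label{wave}
\Lambda U\ge-\vp(W)\ \text{ in }\R,\qquad \Lambda U=-\vp(W)\ \text{ in }(0,\infty),\qquad \lim_{r\to\infty}U(r)/\sqrt r=k.
\end{equation}
Set $\kappa(c)=\kappa_\vp(c):=k$ and $\kappa(0):=0$. Then the following hold.
\begin{itemize}
\item[(i)] The function $\kappa$ is continuous. There is $c_*\in(0,\infty)$ such that $\kappa$ is strictly increasing in $[0,c_*]$ and equals $K_c:=\sqrt{8G_c/\pi}$ in $[c_*,\infty]$.
\item[(ii)] The inverse $f:[0,K_c]\to[0,c_*]$ satisfies $f(K)/K^4\to C_\vp\in(0,\infty)$ as $K\to0$.
\item[(iii)] For every $\mu>1$ there are continuous cohesive laws $\psi_-\le\vp\le\psi_+$ with $\kappa_{\psi_+}\le\sqrt\mu\,\kappa_\vp$ and $\kappa_{\psi_-}\ge\kappa_\vp/\sqrt\mu$.
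\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:proofs}. For Dugdale's law one finds $C_\vp=\pi^3/(384\,\sigma_c^3s_\vp)$.

\subsection{The limit motion}
For a regular set $D$, let $w_D$ solve $\Lambda w_D=p$ in $D$ and $w_D=0$ outside $D$. If $z\in\partial D$ has outer normal $\nu$, the \emph{stress intensity factor} is
\[
K_D(z):=\lim_{r\downarrow0}\frac{w_D(z-r\nu)}{\sqrt r}\in(0,\infty),
\]
see Lemma~\ref{lem:outer}. It is linear in $p$, and by (H1) it is monotone in $p$ and in $D$. In our units the energy release rate is $\pi K^2/8$, so $K_c$ is Griffith's threshold.

We describe a growing crack by its arrival time. The next definition expresses the inequalities $K\le\kappa(V)$ and $K\ge\kappa(V)$ by means of test sets.

\begin{definition}\label{def:flow}
In both parts $\nu$ denotes the outer normal to $D$ at $z$.

(a) Let $T:\R^d\to[0,\infty]$ be upper semicontinuous with $T=0$ in $A_0$, and let $\Omega(t):=\{T<t\}$. We call $T$ a \emph{fast flow} if the following holds whenever $t>0$, $D\subset\Omega(t)$ is regular, and $z\in\partial D\setminus\Omega(t)$. First, $K_D(z)\le K_c$. Second, $K_D(z)\le\kappa(V)$ for every $V\in(0,\infty)$ such that
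\begin{equation}\label{fast}
B(z-\rho\nu,\rho-V\tau)\subset\Omega(t-\tau)\quad\text{for some $\rho>0$ and all small $\tau>0$.}
\end{equation}
A fast flow is \emph{admissible} if $\Omega(t)$ is bounded for all $t<\sup T$.

(b) Let $S:\R^d\to[0,\infty]$ be lower semicontinuous. Put $F(t):=\{S\le t\}$ for $t\ge0$ and $F(t):=\overline{A_0}$ for $t<0$. We call $S$ a \emph{slow flow} in $[0,t_1)$ if the following holds whenever $t\in[0,t_1)$, $D$ is regular, $F(t)\subset\overline D$, and $z\in\partial D\cap F(t)$. One has $K_D(z)\ge\kappa(V)$ for every $V\in(0,\infty)$ such that
\begin{equation}\label{slow}
B(z+\rho\nu,\rho+V\tau)\cap F(t-\tau)=\emptyset\quad\text{for some $\rho>0$ and all small $\tau>0$.}
\end{equation}
\end{definition}

As with Griffith's criterion, these conditions do not forbid premature jumps. We select the crack which grows only when it must. The \emph{Paris flow} and its \emph{lifetime} are
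\[
T_p(x):=\sup\{T(x):T\text{ is an admissible fast flow for the load }p\},\qquad t_p^*:=\sup T_p .
\]
The class is nonempty, since it contains $T\equiv0$.

\subsection{Main results}
For evolutions indexed by $\e\to0$, or by a sequence, we define
\[
\oT(x):=\limsup_{\e\to0,\ y\to x}T_\e(y),\qquad \uS(x):=\liminf_{\e\to0,\ y\to x}S_\e(y).
\]

\begin{theorem}[Arbitrary equilibria]\label{thm:any}
For any choice of evolutions, $\oT$ is a fast flow. If the sets damaged up to time $t_1$ are bounded uniformly in $\e$, then $\uS$ is a slow flow in $[0,t_1)$.
\end{theorem}

For a bounded open set $A$, let $w_A$ be the supremum of $w_D$ over regular $D\Subset A$.

\begin{theorem}[Convergence to Paris' law]\label{thm:main}
Let $p$ be constant. Then $T_p$ is bounded and continuous, it is an admissible fast flow, and it is a slow flow in $[0,t^*_p)$. As $\e\to0$, the minimal evolutions satisfy:
\begin{itemize}
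\item[(i)] (cracks) $S_\e\to T_p$ and $T_\e\to T_p$ uniformly in $\R^d$;
\item[(ii)] (fatigue life) $\e N_\e\to t_p^*$;
\item[(iii)] (openings) $u_{\lfloor t/\e\rfloor}\to w_{\{T_p<t\}}$ in $L^1(\R^d)$, for all but countably many $t\in(0,t_p^*)$.
\end{itemize}
\end{theorem}

The limit agrees with classical solutions as long as they exist.

\begin{corollary}\label{cor:classical}
Let $p$ be constant, and let $D(t)$, $0\le t\le t_1$, be increasing regular sets with $D(0)=A_0$. Assume that their signed distance function is continuous in $(x,t)$ and of class $C^1$ near its zero set. If $K_{D(t)}\le K_c$ and $\partial D(t)$ has normal velocity $f(K_{D(t)})$, then $\{T_p<t\}=D(t)$ for $0<t\le t_1$. Moreover, for $A_0=B_{a_0}$ with $a_0<a_c:=\gamma^2K_c^2/(2p^2)$,
\[
\lim_{\e\to0}\e N_\e=\int_{a_0}^{a_c}\frac{\de a}{f(p\sqrt{2a}/\gamma)} .
\]
\end{corollary}

\begin{theorem}[Nonuniform loads]\label{thm:general}
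Let $p$ be as in Section~\ref{sec:setting}. For all $\lambda>0$ outside a countable set, the minimal evolutions for the load $\lambda p$ satisfy
\[
S_\e\wedge t^*_{\lambda p}\to T_{\lambda p},\qquad T_\e\wedge t^*_{\lambda p}\to T_{\lambda p}\qquad\text{almost everywhere}.
\]
For these $\lambda$, the function $T_{\lambda p}$ coincides almost everywhere with an admissible fast flow, and with a slow flow in $[0,t^*_{\lambda p})$.
\end{theorem}

\section{The limit of many cycles: estimates near the front}\label{sec:estimates}

The first lemma concerns the linear problem, at the scale of the crack.

\begin{lemma}\label{lem:outer}
Let $D$ be regular, let $z\in\partial D$ have outer normal $\nu$, and let $\rho>0$. The limit $K_D(z)$ exists in $(0,\infty)$, and the following hold.
\begin{itemize}
\item[(a)] Let $K'<K_D(z)$ and $x_0:=z-\rho\nu$. For all small $\eta>0$: if $|a-\rho|\le\eta$, $u\in C_c^+$, and $\Lambda u\ge p$ in $D_{-\eta}\cup B(x_0,a)$, then $u\ge K'(a-|\cdot-x_0|)_+^{1/2}$ in $B(z,\eta)$.
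\item[(b)] Let $K'>K_D(z)$ and $x_0:=z+\rho\nu$. For all small $\eta>0$: if $|a-\rho|\le\eta$, $u\in C_c^+$, $\{u>0\}\subset D_\eta\setminus B(x_0,a)$, and $\Lambda u\le p$ in $\{u>0\}$, then $u\le K'(|\cdot-x_0|-a)_+^{1/2}$ in $B(z,\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta\in(0,\rho/2)$ be so small that $B:=B(z-\beta\nu,\beta)\subset D$ and $B^e:=B(z+\beta\nu,\beta)$ is disjoint from $D$. For $0<r<\beta$ we have $H_Bv(z-r\nu)=\sqrt r\,I_r(v)$, where, also for $r=0$,
\[
I_r(v):=C_d\sqrt{2\beta-r}\int_{\R^d\setminus B}\frac{v(y)\de y}{(|y-z+\beta\nu|^2-\beta^2)^{1/2}\,|y-z+r\nu|^d}.
\]
Outside $B$ we have $|y-z|\le2|y-z+r\nu|$. If $0\le v\le C\dist(\cdot,B^e)^{1/2}$, the integrand is therefore bounded by a multiple of
\begin{equation}\label{majorant}
\dist(y,B^e)^{1/2}\,\dist(y,B)^{-1/2}\,|y-z|^{-d}.
\end{equation}
This function is integrable on bounded subsets of $\R^d\setminus B$. Indeed, near $z$ it is supported between the two balls. For $d=1$ this region is empty. For $d\ge2$, integration in the direction $\nu$ leaves at most $C|y'|^{2-d}$, where $y'\in\R^{d-1}$ is the tangential variable.

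By (H1)--(H3), every $v\in C_c^+$ with $\Lambda v\le P$ in $\{v>0\}$ satisfies
\begin{equation}\label{upperH}
v(z-r\nu)\le\sqrt r\,\bigl(I_r(v)+P\sqrt{2\beta}/\gamma\bigr).
\end{equation}
We also have $w_D\ge H_Bw_D$. By \eqref{barrier} and dominated convergence, all limit points of $w_D(z-r\nu)/\sqrt r$ lie between $I_0(w_D)$ and $I_0(w_D)+C\sqrt\beta$. Hence $K_D(z)$ exists, is finite, and is the limit of $I_0(w_D)$ as $\beta\to0$. It is positive by comparison with (H2) in $B$.

If (a) or (b) fails, there are $\eta_n\to0$, $a_n\to\rho$, functions $u_n$, and points $x_n\to z$ violating the conclusion. The distance $r_n$ of $x_n$ from $\partial B(x_0,a_n)$ is positive and tends to $0$. Choose rigid motions $R_n\to\mathrm{Id}$ which map $z$ to the projection of $x_n$ on this sphere, and $z-r_n\nu$ to $x_n$. Put $v_n:=u_n\circ R_n$.

In case (a), $w_D\le C\sqrt{\eta_n}$ outside $D_{-\eta_n}$ by (H4). Hence $u_n\ge w_D-C\sqrt{\eta_n}$ by (H1). Since $\Lambda v_n\ge0$ in $B$, Fatou's lemma gives $\liminf u_n(x_n)/\sqrt{r_n}\ge I_0(w_D)$.

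In case (b), \eqref{barrier} applied to exterior balls of $D_{\eta_n}$ gives $u_n\le C\sqrt{\eta_n}$ outside $D$. Hence $u_n\le w_D+C\sqrt{\eta_n}$. Again by \eqref{barrier}, $v_n\le C\dist(\cdot,B^e)^{1/2}$. From \eqref{upperH} and the majorant \eqref{majorant} we get $\limsup u_n(x_n)/\sqrt{r_n}\le I_0(w_D)+C\sqrt\beta$.

In both cases we reach a contradiction for small $\beta$.
\end{proof}

The second lemma works at the scale of the cohesive zone.

\begin{lemma}\label{lem:inner}
Let $U,W,k$ belong to a steady state of a continuous cohesive law $\psi$, and put $q:=\psi(W)$ on $\R$. Let $K',L,a_0,\eta,C_0>0$ with $K'\neq k$. There is $\zeta\in(0,1)$ such that the following holds for all small $\e$, uniformly in $x_0\in\R^d$, $a\ge a_0$, $u\in C_c^+$ and $x$.
\begin{itemize}
\item[(a)] Let $K'>k$, $\omega:=(a-|\cdot-x_0|)/\e$ and $|\omega(x)|\le L+1$. If
\[
\Lambda u\ge-q(\omega)/\sqrt\e\quad\text{and}\quad u\ge K'\sqrt\e\,(\omega-L)_+^{1/2}\qquad\text{in }B(x,\eta),
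\]
then $u(x)\ge\sqrt\e\,U(\omega(x)+\zeta)$.
\item[(b)] Let $K'<k$, $\omega:=(|\cdot-x_0|-a)/\e$ and $|\omega(x)|\le L+1$. If $u\le C_0\sqrt\e\,\omega_+^{1/2}$ in $\R^d$,
\[
\Lambda u\le P-q(\omega)/\sqrt\e\ \text{ in }\{u>0\},\qquad u\le K'\sqrt\e\,\omega_+^{1/2}\ \text{ in }B(x,\eta),
\]
then $u(x)\le\sqrt\e\,U(\omega(x)-\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{wave} there is $R>L+2$ such that for all $r\ge R$
\begin{equation}\label{gap}
U(r+1)+1\le K'\sqrt{r-L-1}\ \text{ in case (a)},\qquad U(r-1)-1\ge K'\sqrt{r+1}\ \text{ in case (b)}.
\end{equation}
Fix a nonzero $\xi\in C_c^\infty(R+1,R+2)$ with $0\le\xi\le1$. Then $\Lambda\xi\le-2\alpha$ in $[-1,R]$ for some $\alpha>0$. Since $q$ is uniformly continuous, there is $\zeta\in(0,1)$ such that $q$ oscillates by at most $\alpha$ on intervals of length $2\zeta$.

Choose $C_1\ge C_0$ with $C_1\sqrt r\ge U(r+1)+1$ for $r\ge1$. Let $\chi\ge0$ be smooth on $\R^d$, zero in $B_{1/2}$, and equal to $C_1|y|^{1/2}$ outside $B_1$. The function $\chi_M:=\sqrt M\chi(\cdot/M)$ satisfies $|\Lambda\chi_M|\le C/\sqrt M$. We fix $M\ge\max\{2L+4,1/\zeta\}$ with $|\Lambda\chi_M|\le\alpha/2$.

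Let $\hat x$ be the projection of $x$ on $\partial B(x_0,a)$. Choose coordinates with $e_1=\e\nabla\omega(\hat x)$, and put $v(y):=u(\hat x+\e y)/\sqrt\e$. For small $\e$ we have $\sqrt\e P\le\alpha/2$, $B(\hat x,\e M)\subset B(x,\eta)$, and $|\omega(\hat x+\e y)-y_1|\le\zeta$ in $B_M$. The point $x$ corresponds to $y=\omega(x)e_1$, where $\xi(y_1)=\chi_M(y)=0$.

(a) Let $b(y):=U(y_1+\zeta)+\xi(y_1)-\chi_M(y)$. Then $b\le0$ outside $B_M$ and in $\{y_1\le-\zeta\}$. By \eqref{gap}, $b\le v$ in $B_M\cap\{y_1\ge R\}$. So $\{b>v\}\subset B_M\cap\{-\zeta<y_1<R\}$, and in this set
\[
\Lambda b\le-q(y_1+\zeta)-\tfrac32\alpha\le-q(y_1-\zeta)\le\Lambda v.
\]
By (H1), $b\le v$.

(b) Let $b(y):=U(y_1-\zeta)-\xi(y_1)+\chi_M(y)$. By \eqref{gap}, $b\ge\chi_M\ge0$. Moreover $v\le C_0|y|^{1/2}$ everywhere, and $v\le K'(y_1+1)_+^{1/2}$ in $B_M$. So $\{v>b\}\subset\{v>0\}\cap B_M\cap\{-1<y_1<R\}$, and in this set
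\[
\Lambda b\ge-q(y_1-\zeta)+\tfrac32\alpha\ge\tfrac12\alpha-q(y_1+\zeta)\ge\Lambda v.
\]
By (H1), $v\le b$.
\end{proof}

\section{The limit of many cycles: the law of motion}\label{sec:motion}

Theorem~\ref{thm:any} follows from the two propositions of this section. We shall use that, for compact $E$,
\[
\limsup_{\e\to0}\,\sup_ET_\e\le\max_E\oT,\qquad \liminf_{\e\to0}\,\inf_ES_\e\ge\min_E\uS .
\]

\begin{proposition}\label{prop:fast}
For any choice of evolutions, $\oT$ is a fast flow.
\end{proposition}

\begin{proof}
Clearly $\oT$ is upper semicontinuous and vanishes in $A_0$. Let $t,D,z,V$ be as in Definition~\ref{def:flow}(a). We include the inequality $K_D(z)\le K_c$ as the case $V=\infty$, in which \eqref{fast} is not required. Suppose that $\kappa(V)<K'<K_D(z)$. We show that $\oT(z)<t$, which contradicts $z\notin\Omega(t)$.

\medskip\noindent\textit{Step 1: choice of the parameters.}
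Condition \eqref{fast} persists if $\rho$ is decreased. We may thus assume that $\overline{B(x_0,\rho)}\setminus\{z\}\subset D$, where $x_0:=z-\rho\nu$. Take $\eta<\rho/2$ from Lemma~\ref{lem:outer}(a). For small $\theta\in(0,\eta/2)$ the compact set
\[
E:=\overline{D_{-\eta}}\cup\bigl(\overline{B(x_0,\rho+\theta)}\setminus B(z,\eta/2)\bigr)
\]
is contained in $D$. There are $\tau\in(0,t)$, $\rho_1\in(\rho-\theta,\rho)$ and $c\in(0,\infty)$ with
\begin{equation}\label{param}
E\cup\overline{B(x_0,\rho_1)}\subset\Omega(t-\tau),\qquad \rho_1+c\tau>\rho,\qquad \kappa(c)<K'.
\end{equation}
Indeed, if $V<\infty$ take $c>V$ close to $V$, then $\tau$ small, and $\rho_1:=\rho-(V+c)\tau/2$. If $V=\infty$, choose first $\rho_1$, then $\tau$ small, and finally $c$ large.

By Theorem~\ref{thm:law}(iii) there is a continuous law $\psi\ge\vp$ with $\kappa_\psi(c)<K'$. Let $U,W,q$ belong to its steady state with advance $c$, and fix $L$ with $W(L)>s_\psi\ge s_\vp$.

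Put $\omega_a:=(a-|\cdot-x_0|)/\e$, and consider the property
\[
\mathrm P(i,a):\qquad \delta_i\ge\sqrt\e\,W(\omega_a)\ \text{ at all points which are not broken at cycle $i$}.
\]
It persists if $i$ is increased or $a$ is decreased. For small $\e$ the compact set in \eqref{param} is broken at cycle $i_1:=\lfloor(t-\tau)/\e\rfloor$. In particular $\mathrm P(i_1,\rho_1)$ holds.

\medskip\noindent\textit{Step 2: sliding within one cycle.}
Take $\zeta$ from Lemma~\ref{lem:inner}, applied with $a_0=\rho/2$ and with $\eta/2$ in place of $\eta$. We claim that, for small $\e$, $i>i_1$, and $\rho_1\le a\le a'\le\min\{a+\e\zeta,\rho+\theta\}$,
\begin{equation}\label{stepP}
\mathrm P(i,a)\ \text{ and }\ \mathrm P(i-1,a'-\e c)\quad\Longrightarrow\quad \mathrm P(i,a').
\end{equation}
We may assume $i<N_\e$. By $\mathrm P(i,a)$ we have $\vp_\e(\delta_i)\le q(\omega_a)/\sqrt\e$ everywhere, and $B(x_0,a-\e L)$ is broken. Hence $\Lambda u_i\ge-q(\omega_a)/\sqrt\e$ in $\R^d$, and $\Lambda u_i\ge p$ in $D_{-\eta}\cup B(x_0,a-\e L)$. Lemma~\ref{lem:outer}(a) gives
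\begin{equation}\label{outerP}
u_i\ge K'\sqrt\e\,(\omega_a-L)_+^{1/2}\quad\text{in }B(z,\eta).
\end{equation}
Let $x$ be unbroken at cycle $i$, with $\omega_{a'}(x)>0$. Then $x\notin E$, so that $x\in B(z,\eta/2)$. Moreover $-1<\omega_a(x)<L$. Lemma~\ref{lem:inner}(a) yields $u_i(x)\ge\sqrt\e\,U(\omega_{a'}(x))$. Therefore
\[
\delta_i(x)=\delta_{i-1}(x)+u_i(x)\ge\sqrt\e\,\bigl[W(\omega_{a'}(x)-c)+U(\omega_{a'}(x))\bigr]=\sqrt\e\,W(\omega_{a'}(x)),
\]
and \eqref{stepP} is proved.

\medskip\noindent\textit{Step 3: iteration over the cycles.}
Let $a_i:=\min\{\rho_1+\e c(i-i_1),\rho+\theta\}$. If $\mathrm P(i-1,a_{i-1})$ holds, so does $\mathrm P(i,a_{i-1})$, and finitely many applications of \eqref{stepP} give $\mathrm P(i,a_i)$. Hence $B(x_0,a_i-\e L)$ is broken at cycle $i$, for every $i\ge i_1$. Choosing $\tau'<\tau$ with $\rho_1+c\tau'>\rho$, we obtain $\oT(z)\le t-\tau+\tau'<t$.
\end{proof}

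For the opposite inequality we allow evolutions which are stopped in the middle of a cycle. A \emph{subevolution} is a sequence $\delta_i=\delta_{i-1}+u_i$, starting from the same $\delta_0$, with
\[
u_i\in C_c^+,\qquad \Lambda u_i\le p-\vp_\e(\delta_i)\ \text{ in }\{u_i>0\}.
\]
We put $u_i:=0$ and $\delta_i:=\delta_0$ for $i\le0$. An evolution which has not failed by time $t_1$ becomes a subevolution if we set $u_i:=0$ for $\e i>t_1$. This does not change the sets $\{\uS\le t\}$ with $t<t_1$.

\begin{proposition}\label{prop:slow}
For subevolutions whose damaged sets stay in a fixed ball $B_R$, the function $\uS$ is a slow flow in $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $t,D,z,V,\rho$ be as in Definition~\ref{def:flow}(b), and suppose that $K_D(z)<\kappa(V)$. We show that $\uS(z)>t$, which contradicts $z\in F(t)$.

\medskip\noindent\textit{Step 1: choice of the parameters.}
Choose $c\in(0,V)$, a continuous law $\psi\le\vp$, and $K'$ with $K_D(z)<K'<\kappa_\psi(c)$. Let $U,W,q$ belong to the corresponding steady state, and fix $L$ with $W(L)>s_\psi$. Decreasing $\rho$, we may assume that $\overline{B(x_0,\rho)}\cap\overline D=\{z\}$, where $x_0:=z+\rho\nu$. Take $\eta<\rho/2$ from Lemma~\ref{lem:outer}(b). For small $\theta\in(0,\eta/2)$ the compact set
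\[
E:=(\overline{B_R}\setminus D_\eta)\cup\overline{B(x_0,\rho-\theta/2)}\cup\bigl(\overline{B(x_0,\rho+2\theta)}\setminus B(z,\eta/2)\bigr)
\]
is disjoint from $\overline D$. Fix $\tau<\theta/V$ for which \eqref{slow} holds and $\min_E\uS>t+\tau$. Put
\[
\rho_1:=\rho+(V+c)\tau/2,\qquad i_1:=\lfloor(t-\tau)/\e\rfloor,\qquad i_2:=\lfloor(t+\tau)/\e\rfloor.
\]
For small $\e$, the set $E$ is intact at cycle $i_2$, and $\overline{B(x_0,\rho_1+\e L)}$ is intact at cycle $i_1$.

Now let $\omega_a:=(|\cdot-x_0|-a)/\e$, and consider the property
\[
\mathrm Q(i,a):\qquad \delta_i\le\sqrt\e\,W(\omega_a)\ \text{ in }\{\omega_a\le L\}.
\]
It persists if $a$ is decreased. We know $\mathrm Q(i_1,\rho_1)$, and $\mathrm Q(i,\rho-\theta)$ for all $i\le i_2$.

\medskip\noindent\textit{Step 2: sliding within one cycle.}
We claim that there is $\zeta\in(0,1)$ such that, for small $\e$, $i\le i_2$, and $\rho-\theta\le a\le a'\le\min\{a+\e\zeta,\rho_1\}$,
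\begin{equation}\label{stepQ}
\mathrm Q(i,a)\ \text{ and }\ \mathrm Q(i-1,a'+\e c)\quad\Longrightarrow\quad \mathrm Q(i,a').
\end{equation}
Since $q=0$ in $[L,\infty)$, property $\mathrm Q(i,a)$ gives $\Lambda u_i\le p-q(\omega_a)/\sqrt\e$ in $\{u_i>0\}$. Moreover $\{u_i>0\}\subset D_\eta\setminus B(x_0,a)$. By \eqref{barrier} and Lemma~\ref{lem:outer}(b),
\[
u_i\le C_0\sqrt\e\,(\omega_a)_+^{1/2}\ \text{ in }\R^d,\qquad u_i\le K'\sqrt\e\,(\omega_a)_+^{1/2}\ \text{ in }B(z,\eta),
\]
with $C_0$ independent of $\e,i,a$. We take $\zeta$ from Lemma~\ref{lem:inner}, applied with this $C_0$, with $a_0=\rho/2$, and with $\eta/2$.

Let $\omega_{a'}(x)\le L$ and $\delta_i(x)>0$. Then $x\notin E$, so that $x\in B(z,\eta/2)$. Moreover $0<\omega_a(x)\le L+1$. Lemma~\ref{lem:inner}(b) yields $u_i(x)\le\sqrt\e\,U(\omega_{a'}(x))$. Adding $\delta_{i-1}(x)\le\sqrt\e\,W(\omega_{a'}(x)-c)$ proves \eqref{stepQ}.

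\medskip\noindent\textit{Step 3: iteration over the cycles.}
Let $a_i:=\rho_1-\e c(i-i_1)$. Assume $\mathrm Q(i-1,a_{i-1})$, with $i\le i_2$ and $a_i\ge\rho$. Starting from $\mathrm Q(i,\rho-\theta)$, finitely many applications of \eqref{stepQ} give $\mathrm Q(i,a_i)$. Hence $B(x_0,a_i)$ is intact at cycle $i$ for all these $i$. Choosing $\tau'\in(0,\tau)$ with $\rho_1-c(\tau+\tau')>\rho$, we obtain $\uS(z)\ge t+\tau'$.
\end{proof}

\section{The limit of many cycles: comparison and convergence}\label{sec:conv}

\subsection{Comparison with fast flows}

\begin{lemma}\label{lem:balls}
Let $T$ be a fast flow. If $T\le t_0$ in a ball $B$, then $T\le t_0$ in $\overline B$; in particular $T=0$ in $\overline{A_0}$. If $p$ is constant, then $T$ is bounded, and $\Omega(t)=\R^d$ as soon as $\Omega(t)$ contains a ball of radius larger than $a_c=\gamma^2K_c^2/(2p^2)$.
\end{lemma}

\begin{proof}
Let $t>t_0$ and $z\in\partial B\setminus\Omega(t)$. Then \eqref{fast} holds for every $V>0$, so that $K_B(z)\le0$, which is impossible.

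Let $p$ be constant, so that $K=p\sqrt{2a}/\gamma$ for a ball of radius $a$. Fix $B(x_0,\rho)\subset A_0$. Put $a(0):=\rho$ and $a(t):=\dist(x_0,\R^d\setminus\Omega(t))$ for $t>0$. This function is nondecreasing and lower semicontinuous. If $a(t_1)<\infty$, testing with $B(x_0,a(t_1))$ gives $a(t_1)\le a_c$. The same test with any other centre proves the last assertion.

Fix $V>0$ with $\kappa(V)<p\sqrt{2\rho}/\gamma$. The minimum of $a(t)-Vt$ on $[0,t_1]$ is not attained at any $t>0$, since otherwise \eqref{fast} would hold for $D=B(x_0,a(t))$. Hence $Vt_1\le a(t_1)\le a_c$. It follows that $T\le a_c/V$.
\end{proof}

We shall use Ilmanen's interposition lemma \cite{Ilm} (see also \cite{CR}) in the following form. \emph{Let $F\subset\R^d$ be compact and nonempty, and let $Z$ be closed, disjoint from $F$, with bounded complement. Then there is a regular set $D$ with $F\subset D$, $\overline D\cap Z=\emptyset$, and}
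\[
\dist(F,Z)=\dist(F,\partial D)+\dist(\partial D,Z).
\]

\begin{proposition}\label{prop:comparison}
Let $\lambda>1$, and let $T$ be an admissible fast flow for the load $\lambda p$. Then the minimal evolutions for the load $p$ satisfy $\uS\ge T$. For every $t_1<\sup T$, the sets damaged up to time $t_1$ are bounded uniformly for small $\e$.
\end{proposition}

\begin{proof}
We may assume $\sup T>0$. Fix $h,t_1>0$ with $t_1+h<\sup T$. Put $Z(s):=\{T\ge s+h\}$; these sets are closed and decrease with $s$.

\medskip\noindent\textit{Step 1: a moving enclosure.}
By Lemma~\ref{lem:balls} we can choose $r\in(0,1)$ with $r<\dist(\overline{A_0},Z(-h/2))$. We take $r$ so small that
\begin{equation}\label{pcont}
p(x)\le\sqrt\lambda\,p(y)\qquad\text{if }y\in\Omega(t_1+h)\text{ and }|x-y|\le r.
\end{equation}
Fix $\tau_0\in(0,h/2)$ with $r/(4\tau_0)>c_*$, and define
\[
\beta(\tau):=r-\frac r8\Bigl(\frac{\tau_+}{\tau_0}\Bigr)^2,\qquad \sigma(t):=\tau_0\bigl(\lfloor t/\tau_0\rfloor-1\bigr).
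\]
Thus $\tau_0\le t-\sigma(t)<2\tau_0$. Moreover $\beta\ge r/2$ in $(-\infty,2\tau_0]$, and $-\beta'>c_*$ in $[\tau_0,\infty)$. For $t\in[0,t_1]$ let
\[
O(t):=\bigl\{x:\ |x-y|>\beta(t-s)\ \text{ for all }s\ge\sigma(t)\text{ and }y\in Z(s)\bigr\}.
\]
These sets increase with $t$, and $\overline{A_0}\subset O(t)\subset\Omega(t+h)$. We claim that, for small $\e$,
\begin{equation}\label{claim}
\{\delta_i>0\}\subset O(\e i)\qquad\text{whenever }0\le\e i\le t_1.
\end{equation}
This gives the uniform bound. It also gives $\uS\ge\min\{T-h,t_1\}$, because $\overline{O(t)}\subset\Omega(t+h)$. The proposition then follows by letting $h\to0$ and $t_1\to\sup T$.

\medskip\noindent\textit{Step 2: stopping at the first exit.}
Suppose that \eqref{claim} fails along a sequence $\e_n\to0$. Let $i_n\ge1$ be the first cycle in which it fails, and put $t_n:=\e_ni_n$. In this cycle one of the iterates \eqref{iter} is positive at a point $x_n\notin O(t_n)$; this is also true if the body fails. We replace $u_{i_n}$ by the first such iterate, and set $u_i:=0$ for $i>i_n$. By \eqref{sub} we obtain subevolutions. By Lemma~\ref{lem:obstacle}, the set damaged at any time $t\le t_n$ is within distance $C\sqrt{\e_n}$ of $O(t)$.

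There are $s_n\ge\sigma(t_n)$ and $y_n\in Z(s_n)$ with $|x_n-y_n|\le\beta(t_n-s_n)$. We may take $s_n\le t_n$, since $\beta$ is constant in $(-\infty,0]$. Along a subsequence, $\sigma(t_n)=:\sigma_0$ is constant and $(x_n,t_n,y_n,s_n)\to(x,t_0,y,s_0)$.

Let $F(t)$ be the sets of Definition~\ref{def:flow}(b) for the lower limit $\uS$ of these subevolutions, which is a slow flow by Proposition~\ref{prop:slow}. Then $x\in F(t_0)$, $y\in Z(s_0)$, and $|x-y|\le\beta(t_0-s_0)$. All damage occurs at times at which $\sigma\le\sigma_0$. Passing to the limit in the definition of $O$, we therefore find
\begin{equation}\label{separation}
\dist(F(t),Z(s))\ge\beta(t-s)\qquad\text{for all }t\le t_0\text{ and }s\ge\sigma_0 .
\end{equation}
For $t<0$ this holds by the choice of $r$. In particular
\[
\rho:=|x-y|=\beta(t_0-s_0)=\dist(F(t_0),Z(s_0))\in[r/2,r].
\]

\medskip\noindent\textit{Step 3: testing at the contact.}
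Let $D$ be given by Ilmanen's lemma for $F(t_0)$ and $Z(s_0)$. Put $a:=\dist(F(t_0),\partial D)$ and $\nu:=(y-x)/\rho$. The ball $B(x,a)$ lies in $D$, and $B(y,\rho-a)$ is disjoint from $D$. Hence $x+a\nu\in\partial D$, with outer normal $\nu$. The translates $D_1:=D-a\nu$ and $D_2:=D_1+\rho\nu$ satisfy
\[
F(t_0)\subset\overline{D_1},\quad x\in\partial D_1,\qquad D_2\subset\Omega(s_0+h),\quad y\in\partial D_2 .
\]
Below, $K$ always refers to the load $p$. By \eqref{pcont}, $K_{D_1}(x)\le\sqrt\lambda\,K_{D_2}(y)$.

Let $V_0:=-\beta'(t_0-s_0)\ge0$. If $0<V<V_0$, then \eqref{separation} shows that $B(y,\rho+V\tau)$ is disjoint from $F(t_0-\tau)$ for small $\tau$. Therefore $K_{D_1}(x)\ge\kappa(V_0)$, which is also true if $V_0=0$.

If $s_0>\sigma_0$ and $V>V_0$, then \eqref{separation} shows that $B(x,\rho-V\tau)\subset\Omega(s_0+h-\tau)$ for small $\tau$. Therefore $\lambda K_{D_2}(y)\le\kappa(V_0)$. If $s_0=\sigma_0$, then $t_0-s_0\ge\tau_0$, so that $\kappa(V_0)=K_c$, and the same inequality is the first condition in Definition~\ref{def:flow}(a). Altogether
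\[
\sqrt\lambda\,K_{D_1}(x)\le\lambda K_{D_2}(y)\le\kappa(V_0)\le K_{D_1}(x).
\]
This is impossible, since $0<K_{D_1}(x)<\infty$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: $\uS\ge T_p$.}
Let $T$ be an admissible fast flow. Fix $x\in\R^d$ and $h>0$, and for $\mu<1$ set
\begin{equation}\label{dilation}
T'(y):=\mu\Bigl(T\Bigl(x+\frac{y-x}\mu\Bigr)-h\Bigr)_+ .
\end{equation}
By Lemma~\ref{lem:balls}, $T'=0$ in $A_0$ if $\mu$ is close to $1$. The dilation preserves velocities and multiplies stress intensity factors by $\sqrt\mu$. Hence $T'$ is an admissible fast flow for the load $p/\sqrt\mu$. We apply Proposition~\ref{prop:comparison}, and let $\mu\to1$ and then $h\to0$. This gives $\uS(x)\ge T(x)$, and so $\uS\ge T_p$. It also shows that the damaged sets are equibounded up to any time $t_1<t_p^*$. In particular $\liminf\e N_\e\ge t^*_p$.

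\medskip\noindent\textit{Step 2: $\oT$ is admissible.}
Let $H$ be a half-space, and denote reflection across $\partial H$ by $x\mapsto x^*$. Call $v$ \emph{polarized} if $v(x)\ge v(x^*)$ for $x\in H$. We show that $u:=\mathcal L\delta$ is polarized if $\delta$ is.

Since $R$ is arbitrary in Lemma~\ref{lem:obstacle}, $u$ is the unique minimizer of $\int(\frac12v\Lambda v-(p-\vp_\e(\delta))v)\de x$ among nonnegative $v\in H^{1/2}$ with compact support. For each pair $x,x^*$, place the larger of the two values of $u$ in $H$. This two-point rearrangement does not increase the $H^{1/2}$ seminorm, because its kernel decreases with the distance \cite{Bae}. It does not decrease $\int(p-\vp_\e(\delta))u\de x$, because $p-\vp_\e(\delta)$ is polarized. By uniqueness, $u$ is polarized.

By induction, all $\delta_i$ are polarized if $A_0\subset H$. Let $A_0\subset B_{R_0}$ and $|y|\ge|x|+2R_0$. Taking $H=\{|\cdot-x|\le|\cdot-y|\}$, we get $T_\e(x)\le T_\e(y)$. Hence $\oT(x)\le\oT(y)$ for $|y|>|x|+2R_0$, and $\{\oT<t\}$ is bounded for $t<\sup\oT$.

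Together with Proposition~\ref{prop:fast}, this gives $\oT\le T_p\le\uS\le\oT$. Thus $T_p$ is an admissible fast flow, it is bounded by Lemma~\ref{lem:balls}, it is continuous, and $S_\e,T_\e\to T_p$ locally uniformly. By Step~1 and Theorem~\ref{thm:any} it is a slow flow in $[0,t_p^*)$.

\medskip\noindent\textit{Step 3: failure.}
Let $t>t_p^*$ and $i:=\lfloor t/\e\rfloor$, and suppose that $i<N_\e$. Fix a continuous law $\psi\ge\vp$ and its steady state with $c=\infty$, so that $W=U$. Choose $L$ with $U(L)>s_\psi$, a number $K'>\kappa_\psi(\infty)$, and $a_0>1$ with $p\sqrt{a_0-1}\ge\gamma K'$.

We use the property $\mathrm P(i,a)$ from the proof of Proposition~\ref{prop:fast}, with $x_0=0$. For small $\e$ the ball $B_{a_0}$ is broken, so $\mathrm P(i,a_0)$ holds. If $\mathrm P(i,a)$ holds for some $a\ge a_0$, then $B_{a-\e L}$ is broken, and (H1), (H2) give
\[
u_i(x)\ge\frac p\gamma\bigl((a-\e L)^2-|x|^2\bigr)_+^{1/2}\ge K'(a-\e L-|x|)_+^{1/2}.
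\]
So \eqref{outerP} holds in all of $\R^d$. Since $\delta_i\ge u_i$ and $W=U$, Lemma~\ref{lem:inner}(a) yields $\mathrm P(i,a+\e\zeta)$. The constants do not depend on $a$. Hence all of $\R^d$ is broken at cycle $i$, which is impossible before failure. This proves (ii).

\medskip\noindent\textit{Step 4: conclusion.}
Given $t_1<t^*_p$, outside a fixed ball we have $t_1\le S_\e\le T_\e\le\e N_\e$ for small $\e$, and $t_1\le T_p\le t_p^*$. With (ii) and the local uniform convergence, this proves (i).

Let $\Omega(t)=\{T_p<t\}$ and $0<t<t'<t_p^*$. For small $\e$, any given regular $D\Subset\Omega(t)$ is broken at cycle $\lfloor t/\e\rfloor$, and the damaged set lies in a fixed regular $D'\Subset\Omega(t')$. By (H1), $w_D\le u_{\lfloor t/\e\rfloor}\le w_{\Omega(t')}$. Hence (iii) holds at each continuity point of the monotone function $t\mapsto\int w_{\Omega(t)}\de x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
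Let $\Theta(x):=\inf\{t:x\in D(t)\}\wedge t_1$. The normal velocity $v$ is positive, so $\Theta$ is continuous and $\{\Theta<t\}=D(t)$ for $0<t\le t_1$. Condition \eqref{fast} for these sets implies $V\ge v(z,t)$, and it holds for every $V>v(z,t)$. By the monotonicity of $K_D$ in $D$, $\Theta$ is an admissible fast flow. Hence $\Theta\le T_p$.

Conversely, define $T'$ by \eqref{dilation} with $T=T_p$. Suppose that there is a first $t\le t_1$ with $\overline{D(t)}\not\subset\{T'<t+h\}$. By Lemma~\ref{lem:balls}, $t>0$. Testing $T'$ with $D(t)$ at a contact point $z$ gives
\[
K_{D(t)}(z)/\sqrt\mu\le\kappa(v(z,t))=K_{D(t)}(z),
\]
a contradiction. Letting $\mu\to1$ and $h\to0$, we find $T_p\le\Theta$ in $\overline{D(t_1)}$. This proves the first assertion.

For $A_0=B_{a_0}$ we use the balls whose radius solves $\dot a=f(p\sqrt{2a}/\gamma)$, up to the time $t_c$ at which $a=a_c$. Then $\{T_p<t_c\}=B_{a_c}$, and Lemma~\ref{lem:balls} gives $\{T_p<t\}=\R^d$ for $t>t_c$. Hence $t_p^*=t_c$.
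\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\oT_\lambda$ and $\uS_\lambda$ correspond to the load $\lambda p$. Put
\[
t_\lambda:=\sup\{t\ge0:\{\oT_\lambda<t\}\text{ is bounded}\},\qquad \Theta_\lambda:=\oT_\lambda\wedge t_\lambda .
\]
By Proposition~\ref{prop:fast}, $\Theta_\lambda$ is an admissible fast flow, and $\sup\Theta_\lambda=t_\lambda$. By Proposition~\ref{prop:comparison}, every admissible fast flow $T$ for a larger amplitude satisfies $T\le\uS_\lambda\le\oT_\lambda$, and hence $\sup T\le t_\lambda$. For $\lambda''<\lambda<\lambda'$ we obtain
\[
\Theta_{\lambda'}\le\uS_\lambda\wedge t_\lambda\le\Theta_\lambda\le T_{\lambda p}\le\Theta_{\lambda''}.
\]
Let $\lambda$ be a continuity point of the nonincreasing function $\arctan t_\lambda+\int e^{-|x|}\arctan\Theta_\lambda\de x$. As $\lambda',\lambda''\to\lambda$, the two outer functions tend to $\Theta_\lambda$ almost everywhere, and their suprema tend to $t_\lambda$. Thus $t^*_{\lambda p}=t_\lambda$, and the three inner functions agree almost everywhere. This gives the convergence.

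Finally, Proposition~\ref{prop:comparison} applied to $\Theta_{\lambda'}$ bounds the damaged sets up to any time smaller than $t_\lambda$. By Theorem~\ref{thm:any}, $\uS_\lambda\wedge t_\lambda$ is a slow flow in $[0,t_\lambda)$.
\end{proof}

\section{The fatigue law: proofs}\label{sec:proofs}

\subsection{Profiles and their comparison}
For $q=\mathbf 1_{(0,a)}$, formula \eqref{profile} gives Dugdale's profile
\[
Y_a(r)=\frac1\pi\Bigl(2\sqrt{ar}+(r-a)\log\frac{\sqrt a+\sqrt r}{|\sqrt a-\sqrt r|}\Bigr),\qquad Y_a'(r)=\frac1\pi\log\frac{\sqrt a+\sqrt r}{|\sqrt a-\sqrt r|}\qquad(r>0).
\]
The derivative $Y_a'$, extended by zero, is the real part of the boundary value of $\frac1\pi\log\frac{\sqrt z+\sqrt a}{\sqrt z-\sqrt a}$. This function belongs to the Hardy space $H^3$ of the upper half-plane. The imaginary part is therefore the Hilbert transform of $Y_a'$, which is $\Lambda Y_a$. We find
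\[
\Lambda Y_a=-\mathbf 1_{(0,a)}-\tfrac2\pi\arctan\sqrt{a/|r|}\;\mathbf 1_{(-\infty,0)} .
\]
Moreover $Y_a(r)=aY_1(r/a)$, the function $Y_1$ is comparable to $\min\{r^{3/2},r^{1/2}\}$, and $Y_1=\frac4\pi\sqrt r+O(r^{-1/2})$ at infinity.

For general $q\in\mathcal Q$, let $m:=-q'$, a finite positive measure on $(0,\infty)$ with bounded support. Then $U=\int Y_a\de m(a)$ and $k=\frac4\pi\int\sqrt a\de m(a)$. Hence $U\in\mathcal X$ is locally absolutely continuous and strictly increasing in $[0,\infty)$. The function $\Lambda U$ is bounded, equals $-q$ in $(0,\infty)$, and is at least $-q(0+)$ in $(-\infty,0)$. Furthermore
\begin{equation}\label{Ubounds}
U(r)\le\min\{Cq(0+)\,r,\ k\sqrt r\},\qquad U=k\sqrt r+O(r^{-1/2}),\quad U'=O(r^{-1/2})\quad\text{as }r\to\infty .
\end{equation}
In particular, every steady state satisfies \eqref{wave}. Finally, $Y_a(b)+Y_b(a)=\frac4\pi\sqrt{ab}$ gives the classical energy identity
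\begin{equation}\label{J}
\int_0^\infty q\,U'\de r=\iint Y_b(a)\de m(a)\de m(b)=\frac\pi8k^2 .
\end{equation}

To study small advances we allow other memory operators in \eqref{steady}. Let $\mathcal M$ be one of $\Sigma_c$, $h\Sigma_h$ with $0<h\le1$, or $\mathcal I$, where $\mathcal IU(r):=\int_{-\infty}^rU$. These operators preserve order and commute with translations. A steady state for $(\vp,\mathcal M)$ is a function $q\in\mathcal Q$ with $q=\vp(\mathcal MU)$.

\begin{lemma}\label{lem:sliding}
For $j=1,2$, let $q_j,U_j,k_j$ belong to a steady state for $(\vp_j,\mathcal M_j)$. Assume that $\vp_1\le\vp_2$ and $\mathcal M_1U_2\ge\mathcal M_2U_2$. If $k_1\ge k_2$, then $U_1=U_2$. In particular $k_1\le k_2$ in any case, and steady states are unique.
\end{lemma}

\begin{proof}
For large $\xi$ and all $r\ge0$, \eqref{Ubounds} gives
\[
U_1(r+\xi)-U_2(r)\ge k_1(\sqrt{r+\xi}-\sqrt r)-\frac C{\sqrt{r+\xi}}\ge\frac{k_1\xi/2-C}{\sqrt{r+\xi}}\ge0 .
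\]
Let $\xi\ge0$ be the least number for which $Z:=U_1(\cdot+\xi)-U_2\ge0$ on $\R$. Then $\mathcal M_1U_1(\cdot+\xi)\ge\mathcal M_2U_2$, so that $\Lambda Z=q_2-q_1(\cdot+\xi)\ge0$ in $(0,\infty)$.

Suppose that $Z\not\equiv0$. We apply (H3) in subintervals of $(0,\infty)$. Short intervals give $Z>0$ in $(0,\infty)$. The interval $(0,1)$ gives $Z\ge\alpha\sqrt r$ near $0$, for some $\alpha>0$. The intervals $(1,R)$, with $R\to\infty$, give
\[
Z(r)\ge C_1\int_0^1\Bigl(\frac{r-1}{1-y}\Bigr)^{1/2}\frac{Z(y)}{r-y}\de y\qquad\text{for }r>1.
\]
Since $U_1(r)\le Cr$, the bound near $0$ excludes $\xi=0$. Hence $Z(0)=U_1(\xi)>0$, and $Z\ge\alpha'(1+r)^{-1/2}$ in $[0,\infty)$ for some $\alpha'>0$. As $U_1$ is continuous and $U_1'=O(r^{-1/2})$ at infinity, $\xi$ can be decreased, a contradiction. Thus $Z\equiv0$, which forces $\xi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}
\noindent\textit{Step 1: existence and uniqueness.}
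Let $\mathcal M=\Sigma_c$ or $\mathcal M=h\Sigma_h$. For $0<a_0<1$ and $A>2$, the set
\[
\mathcal C:=\bigl\{q\in\mathcal Q:\ \tfrac12\vp(0)\mathbf 1_{(0,a_0)}\le q\le\vp(0)\mathbf 1_{(0,A]}\bigr\}
\]
is convex and compact in $L^1(0,\infty)$. We choose $a_0$ and $A$ so that $q\mapsto\vp(\mathcal MU)$ maps $\mathcal C$ into itself.

We have $\Sigma_cU(r)\le(1+r/c)U(r)$ and $h\Sigma_hU(r)\le(1+r)U(r)$, while $U(r)\le C\vp(0)r$. Hence $\vp(\mathcal MU)\ge\frac12\vp(0)$ in $(0,a_0)$ for small $a_0$, independently of $A$. Next, $m([a_0,A])\ge\frac12\vp(0)$, and $Y_a(A/2)\ge C^{-1}\sqrt{a_0A}$ for $a\in[a_0,A]$. Since $\Sigma_cU\ge U$ and $h\Sigma_hU\ge\mathcal IU$, for large $A$ we get
\[
\mathcal MU(A)\ge U(A/2)\ge C^{-1}\vp(0)\sqrt{a_0A}>s_\vp .
\]
Note that one set $\mathcal C$ serves for all $h\in(0,1]$.

If $q_n\to q$ in $\mathcal C$, then $k_n\to k$ and $U_n\to U$ pointwise by \eqref{profile}. By monotonicity the convergence is locally uniform. The function $\mathcal MU$ is strictly increasing in $(0,\infty)$, and $\vp$ has countably many jumps, so $\vp(\mathcal MU_n)\to\vp(\mathcal MU)$ almost everywhere. Schauder's theorem gives a steady state, which is unique by Lemma~\ref{lem:sliding}.

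\medskip\noindent\textit{Step 2: monotonicity and the critical value.}
By Lemma~\ref{lem:sliding}, $\kappa_\vp(c)$ is nondecreasing in $c$ and in $\vp$. Let $U_*$ be the profile for $c=\infty$. Then \eqref{J} gives
\[
\frac\pi8\kappa(\infty)^2=\int_0^\infty\vp(U_*)U_*'\de r=G_c,
\]
that is, $\kappa(\infty)=K_c$. Define $c_*$ by $U_*(c_*)=s_\vp$. For $c\ge c_*$ we have $\vp(\Sigma_cU_*)=\vp(U_*)$, and so $\kappa(c)=K_c$.

Assume now that $0<c_1<c_2$ and $\kappa(c_1)=\kappa(c_2)$. By Lemma~\ref{lem:sliding} the two steady states have the same $U$, and hence the same $q$. If $L$ is the right endpoint of the support of $q$, then $\Sigma_{c_1}U(L)=s_\vp=\Sigma_{c_2}U(L)$. Since $\Sigma_{c_1}U>\Sigma_{c_2}U$ in $(c_1,\infty)$, we must have $L\le c_1$. But then $q=\vp(U)$, so that $U=U_*$ and $c_*=L\le c_1$. Thus $\kappa$ is strictly increasing in $[0,c_*]$.

\medskip\noindent\textit{Step 3: scaling.}
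Replacing $q$ by $q(\cdot/\mu)$ changes $U$ into $\mu U(\cdot/\mu)$ and $k$ into $\sqrt\mu\,k$. Therefore
\begin{equation}\label{scaling}
\kappa_{\vp(\cdot/\mu)}(\mu c)=\sqrt\mu\,\kappa_\vp(c)\qquad\text{for all }\mu>0.
\end{equation}
For $\mu>1$ we have $\vp\le\vp(\cdot/\mu)$, and so $\kappa(c)\le\kappa(\mu c)\le\sqrt\mu\,\kappa(c)$. Hence $\kappa$ is continuous in $(0,\infty)$. The functions
\[
\psi_+(s):=\frac1{\mu-1}\int_1^\mu\vp(s/\theta)\de\theta,\qquad \psi_-(s):=\psi_+(\mu s)
\]
are continuous cohesive laws with $\vp(\mu\,\cdot)\le\psi_-\le\vp\le\psi_+\le\vp(\cdot/\mu)$. Assertion (iii) follows from \eqref{scaling} and monotonicity.

\medskip\noindent\textit{Step 4: the exponent four.}
Let $q$ be the steady state with advance $c=h^2\le1$, and put $q_h(r):=q(hr)$. Its profile is $U_h(r)=U(hr)/h$, its factor is $k_h=\kappa(c)/c^{1/4}$, and $\Sigma_cU(hr)=h\Sigma_hU_h(r)$. So $q_h$ is the steady state for $(\vp,h\Sigma_h)$. By Step~1 it lies in a compact set $\mathcal C$ independent of $h$.

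Let $q_h\to q_0$ along a sequence $h\to0$. Since $0\le h\Sigma_hU_h-\mathcal IU_h\le hU_h$, the argument at the end of Step~1 shows that $q_0$ is a steady state for $(\vp,\mathcal I)$. By Lemma~\ref{lem:sliding} it does not depend on the sequence. Hence $\kappa(c)/c^{1/4}\to k_0>0$, where $k_0$ is the factor of $q_0$. This proves the continuity of $\kappa$ at $0$, and (ii) with $C_\vp=k_0^{-4}$.

For Dugdale's law, $q_0=\sigma_c\mathbf 1_{(0,a]}$, where $s_\vp=\sigma_c\int_0^aY_a\de r=2\sigma_ca^2/(3\pi)$. Since $k_0=4\sigma_c\sqrt a/\pi$, we obtain $C_\vp=\pi^3/(384\,\sigma_c^3s_\vp)$. \qed

\end{document}
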